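# The complexity of simple modules in Rouquier blocks of symmetric groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of every simple module in a Rouquier block of a symmetric group, for every prime and every weight. It is the total size of the $p$-adic digits of the transposed $p$-quotient. We also classify the simple modules in these blocks that have abelian vertex. In particular, in every characteristic there are periodic simple modules with elementary abelian vertex in blocks of arbitrarily large weight. A second theorem gives a general reason for the appearance of the Lim–Wang hypersurface. For odd $p$ it determines the rank varieties of $S^{(p^p)}$ and of all exterior powers of the natural simple module of $S_{pw}$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. The complexity $\operatorname{cx}M$ of a $kS_n$-module is the rate of growth of its minimal projective resolution. In a block of weight $w$ it is at most $w$. Let $E_w$ be the group generated by $w$ disjoint $p$-cycles, let $\mathcal V_E(M)$ denote the rank variety, and put

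$$p_w(\alpha)=\sum_{i=1}^w\prod_{j\ne i}\alpha_j^{p-1}.$$

### Previous results

- Lim and Tan [LT] proved that the simple modules in a Rouquier block of weight $w<p$ have complexity $w$. They also settled weight 2 for odd $p$. Other special families are treated in [HN] and [J].
- Put $D(j)=\Lambda^jD^{(pw-1,1)}$. For odd $p$ and $w\not\equiv1\pmod p$, Lim and Wang [LW] proved that $\mathcal V_{E_w}(D(p-1))=V(p_w)$, so that $D(p-1)$ has complexity $w-1$. Wang [W] removed the condition on $w$. Lim and Wang conjectured that $D(j)$ has an "interesting" variety whenever $j\equiv-1\pmod p$.
- Hemmer [H] proved that Specht modules whose diagrams are built from $p\times p$ squares have complexity less than $w$. For odd $p$, Lim [L] proved that $\mathcal V_{E_p}(S^{(p^p)})$ has dimension $p-1$ and constrained the equation of its top-dimensional part.

To my knowledge, no simple module of complexity less than $w-1$ was known for odd $p$.

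### New results

A $p$-core $\rho$ is *$w$-Rouquier* if it has an abacus display, with runners $0,\dots,p-1$, in which runner $i$ has at least $w-1$ more beads than runner $i-1$ for each $i\geq 1$. Let $\lambda$ have core $\rho$, weight $w\ge1$ and quotient $(\lambda^0,\dots,\lambda^{p-1})$. Then $\lambda$ is $p$-regular exactly when $\lambda^0=\varnothing$. In that case, expand the transposed components uniquely as

$$(\lambda^i)'=\sum_{r\ge0}p^r\mu^i(r),\qquad \mu^i(r)\text{ a $p$-restricted partition},$$

and put $m_r=\sum_i|\mu^i(r)|$. Thus $w=\sum_r m_rp^r$.

Let $R_r\le S_{p^{r+1}}$ be the regular elementary abelian group of order $p^{r+1}$, and put $Q_\lambda=\prod_rR_r^{m_r}\le S_{pw}$.

**Theorem A.** *For every prime $p$ and every such $p$-regular $\lambda$:*

1. *$\operatorname{cx}D^\lambda=m_0+m_1+m_2+\cdots$.*
2. *$\mathcal V_{E_w}(D^\lambda)$ consists of the vectors with at most $m_0$ nonzero coordinates.*
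3. *A vertex of $D^\lambda$ contains $Q_\lambda$. It is abelian if and only if every $\mu^i(r)$ is a $p$-core, and it then equals $Q_\lambda$.*
4. *$D^\lambda$ is periodic if and only if $w=p^r$ for some $r$ and some $\lambda^i$ equals $(1^w)$. Its vertex is then $R_r$, and*
$$\mathcal V_{R_r}(D^\lambda)=\{c\,(b_0,\dots,b_r): c\in k,\ (b_0,\dots,b_r)\text{ an $\mathbb F_p$-basis of }\mathbb F_{p^{r+1}}\}.$$

The complexities of the simple modules in the block are therefore exactly the integers congruent to $w$ modulo $p-1$ that lie between the base-$p$ digit sum of $w$ and $w$.

For $p=2$, part 4 recovers the familiar periodic module $D^{(3,2)}$. For $p=3$ it says that the $kS_{25}$-module $D^{(9,7,5,2,1,1)}$ is periodic with vertex $C_3\times C_3$, although its defect group is $C_3\wr C_3$. For $p\ge5$ there are $p$-cores of every size [GO], so every group $\prod_rR_r^{m_r}$ is a vertex of a simple module.

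For fixed $p$ and $w$, almost all blocks are Morita equivalent to a Rouquier block. By Scopes' equivalences [S], this holds whenever the bead numbers of the runners differ pairwise by at least $w$. The remaining cores lie on finitely many affine hyperplanes in the lattice of cores.

**Theorem B.** *Let $n=pw$ with $w\ge2$. Let $M$ be a module in the principal block of $kS_n$ on which the last Jucys–Murphy element acts nilpotently. Then*
$$\mathcal V_{E_w}(M)\subseteq V(p_w).$$
*This applies to every Specht module built from $p\times p$ squares. Moreover, for odd $p$:*

1. *$\mathcal V_{E_p}(S^{(p^p)})=V(p_p)$.*
2. *For $0\le j\le n-2$, the variety $\mathcal V_{E_w}(D(j))$ is $V(p_w)$ if $j\equiv-1\pmod p$, and is $k^w$ otherwise.*

The upper bound in Theorem A comes from Proposition 3.3, which holds for every module in every block. We do not obtain a general complexity formula outside the Rouquier class.

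## 2. Rank varieties

All modules are finite-dimensional. For an elementary abelian $p$-group $E$, identify $\mathbb A_E=E\otimes_{\mathbb F_p}k$ with $J/J^2$, where $J=\operatorname{rad}kE$. The variety $\mathcal V_E(M)$ consists of $0$ and those $\alpha$ for which $M$ is not free over $k[X]/(X^p)$, where $X\in J$ is any lift of $\alpha$.

Let $E[\alpha]$ be the smallest subgroup $F$ with $\alpha\in\mathbb A_F$. Call $\alpha$ *full* if $E[\alpha]=E$. We use the following standard facts [B].

**(V1)** Rank varieties are closed cones, compatible with conjugation and with restriction to subgroups. The complexity is the largest of their dimensions.

**(V2)** The variety of a filtered module lies in the union of the varieties of its factors. The variety of an outer tensor product of nonzero modules is the product of their varieties.

**(V3)** If a $kG$-module $M$ is relatively $K$-projective and $\alpha\in\mathcal V_E(M)$, then $E[\alpha]$ is conjugate to a subgroup of $K$. This follows from Mackey's formula, as in [LW, Theorem 3.3].

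**(V4)** (Burry–Carlson–Puig.) Let $H\ge N_G(Q)$ and let $M$ be an indecomposable $kG$-module. If $M{\downarrow_H}$ has an indecomposable summand with vertex $Q$, then $M$ has vertex $Q$. That summand is the Green correspondent of $M$ and occurs once.

A *standard subgroup* of $S_n$ is a product $R_{r_1}\times\dots\times R_{r_t}$ acting on consecutive intervals at the end of $\{1,\dots,n\}$. Every elementary abelian $p$-subgroup is conjugate to a subgroup of a standard subgroup that projects onto each factor. Its full points then have all $t$ components nonzero.

## 3. An upper bound in all blocks

Let $\mathcal H_n$ be the degenerate affine Hecke algebra [K]. It is generated by $S_n$ and commuting elements $x_1,\dots,x_n$, with $s_ax_a=x_{a+1}s_a-1$ and $s_ax_b=x_bs_a$ for $b\neq a,a+1$. A $kS_n$-module is an $\mathcal H_n$-module through the Jucys–Murphy elements. The variety and complexity of an $\mathcal H_n$-module refer to its restriction to $S_n$.

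Except in the proof of Lemma 3.1, all eigenvalues of the $x_a$ lie in $\mathbb F_p$. The *words* of a module are the tuples of simultaneous eigenvalues. A nonempty word is *balanced* if all elements of $\mathbb F_p$ occur in it equally often. The words of a simple module are permutations of one another.

Write $M\circ N$ for parabolic induction. On the symmetric groups this is ordinary induction. The words of $M\circ N$ are the shuffles of words of $M$ and $N$, and $M\circ N$ and $N\circ M$ have the same composition factors.

For a sequence $\mathbf j=(j_1,\dots,j_t)$ of positive integers, let $\operatorname{Res}_{\mathbf j}M$ be the sum of the generalized eigenspaces for words that end in consecutive balanced segments of lengths $pj_1,\dots,pj_t$. It is a direct summand of the restriction of $M$ to
$$\mathcal H_{n-p|\mathbf j|}\otimes\mathcal H_{pj_1}\otimes\dots\otimes\mathcal H_{pj_t}.$$
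The *depth* $d(M)$ is the largest $t\geq 0$ for which some $\operatorname{Res}_{\mathbf j}M$ is nonzero.

**Lemma 3.1.** *A simple $\mathcal H_m$-module $L$ whose words are not balanced is relatively $S_{m-1}$-projective.*

*Proof.* Let $n_i$ be the multiplicity of $i$ in a word of $L$. For $u\in k\setminus\mathbb F_p$, the operator $\prod_a(1-(x_a-u)^{-2})$ acts on $L$ as the scalar
$$z=\prod_{i\in\mathbb F_p}(u-i)^{n_{i-1}+n_{i+1}-2n_i}.$$
The integers $n_i$ are not all equal, so some exponent is nonzero. Choose $u$ with $z\ne1$, and let $k_u$ be the $\mathcal H_1$-module on which $x_1$ acts as $u$.

The standard intertwiners $\varphi_a=s_a+(x_a-x_{a+1})^{-1}$ interchange $x_a$ and $x_{a+1}$ and satisfy
$$\varphi_a^2=1-(x_a-x_{a+1})^{-2},\qquad s_a\varphi_{a+1}\varphi_a=\varphi_{a+1}\varphi_as_{a+1}.$$
They define homomorphisms
$$\Theta:L\circ k_u\to k_u\circ L,\qquad 1\otimes v\mapsto\varphi_m\cdots\varphi_1(1\otimes v),$$
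$$\Theta':k_u\circ L\to L\circ k_u,\qquad 1\otimes v\mapsto\varphi_1\cdots\varphi_m(1\otimes v).$$
The required inverses exist because $u\notin\mathbb F_p$, and $\Theta'\Theta=z$.

Identify the two modules over $S_{m+1}$ by $1\otimes v\leftrightarrow s_m\cdots s_1\otimes v$. Over $S_m$, they are $(1\otimes L)\oplus N$, where $N\cong L{\downarrow_{S_{m-1}}}{\uparrow^{S_m}}$ is the sum over the other cosets. The leading term of $\varphi_m\cdots\varphi_1(1\otimes v)$ is $s_m\cdots s_1\otimes v$, and all other terms lie in other cosets. The corresponding statement holds for $\Theta'$.

Thus the $(L,L)$-components of $\Theta$ and $\Theta'$ are both the identity. Taking the $(L,L)$-component of $\Theta'\Theta=z$ shows that $(z-1)\mathrm{id}_L$ factors through $N$. ∎

**Corollary 3.2.** *Let $E=R_{r_1}\times\dots\times R_{r_t}$ be standard and let $\mathbf j=(p^{r_1},\dots,p^{r_t})$. Let $\alpha=(\alpha_1,\dots,\alpha_t)$ have all components nonzero. Then $\alpha$ is not in the variety of the complement of $\operatorname{Res}_{\mathbf j}M$.*

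*If $\alpha\in\mathcal V_E(M)$, then $\operatorname{Res}_{\mathbf j}M$ has a composition factor $L_0\boxtimes L_1\boxtimes\dots\boxtimes L_t$ with $\alpha_a\in\mathcal V_{R_{r_a}}(L_a)$ for all $a\ge1$.*

*Proof.* A nontrivial subgroup of a regular group has no fixed point. By Lemma 3.1 and (V3), an unbalanced simple module therefore has zero variety on $R_{r_a}$. Apply (V2) to a composition series of the parabolic restriction. ∎

**Proposition 3.3.** *Every $\mathcal H_n$-module $M$, and in particular every $kS_n$-module, satisfies $\operatorname{cx}M\le d(M)$.*

*Proof.* We use induction on $n$. A balanced simple module $L_a$ has a word that is a concatenation of $d(L_a)$ balanced words. Hence every composition factor in Corollary 3.2 satisfies
$$d(L_1)+\dots+d(L_t)\le d(M).\tag{1}$$

It suffices to bound, for each standard $E$, the dimension $c$ of the set of points of $\mathcal V_E(M)$ with all components nonzero. Assume that this set is nonempty. If $E$ is not transitive on $\{1,\dots,n\}$, then Corollary 3.2, induction and (1) give $c\le d(M)$.

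Let $E=R_r$ be transitive. Corollary 3.2 gives $d(M)\ge1$, so assume $c\ge2$. A subgroup $F$ of index $p$ has $\dim\mathcal V_F(M)\ge c-1$ and is conjugate to the diagonal subgroup of $R_{r-1}^p$. By Corollary 3.2, there is a composition factor for which each of $L_1,\dots,L_p$ has complexity at least $c-1$. Induction and (1) give $d(M)\ge p(c-1)\ge c$. ∎

## 4. Rouquier blocks

Fix a $w$-Rouquier core $\rho$. In Sections 4 and 5 we add a constant to the Jucys–Murphy elements, so that moving a bead one step onto runner $i$ adds a node of residue $i$. This affects neither the group action nor balancedness.

Let $\mathcal P_d$ be the category of strict polynomial functors of degree $d$. Equivalently, it is the category of modules for the Schur algebra $S(h,d)$ with $h\ge d$. Write $F_\mu$ for the simple object of highest weight $\mu$, $I$ for the identity functor, and $I^{(r)}=F_{(p^r)}$ for its Frobenius twist.

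For $1\le i<p$ define the word
$$\mathbf g(i,d)=0^d\,1^d\cdots(i-1)^d\,(p-1)^d\cdots(i+1)^d\,i^d .$$
For a multipartition $\boldsymbol\nu=(\nu^1,\dots,\nu^{p-1})$ of $w$, concatenate the words $\mathbf g(i,\nu^i_s)$ in a fixed order to obtain $\mathbf g^{\boldsymbol\nu}$. Let $P_{\boldsymbol\nu}$ be the projective module obtained from $S^\rho$ by divided-power induction along $\mathbf g^{\boldsymbol\nu}$.

We use three published results. The first two are stated in the literature for KLR algebras. We transport them by the Brundan–Kleshchev–Rouquier isomorphism [BK], which respects words and parabolic restriction, and hence induction.

**(R1)** (Kleshchev–Muth [KM, Theorems 2, 4, 5 and 9].) For $1\le i<p$ there are exact, fully faithful functors $\beta_i:\mathcal P_d\to\mathcal H_{pd}\text{-mod}$ with the following properties.

- $\beta_i(F\otimes G)\cong\beta_iF\circ\beta_iG$.
- The words of $\beta_iI$ are balanced, begin with $0$ and end with $i$.
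- The multiplicity of the word $\mathbf g(i,d_1)\mathbf g(i,d_2)\cdots$ in $\beta_iF$ is $\prod_s(d_s!)^p$ times the multiplicity of the weight $(d_1,d_2,\dots)$ in $F$.
- The modules $L(\boldsymbol\mu)=\beta_1F_{\mu^1}\circ\dots\circ\beta_{p-1}F_{\mu^{p-1}}$ are, without repetition, the simple imaginary semicuspidal modules.

**(R2)** (Evseev–Kleshchev [EK, Theorem A and its proof].) The rule $\operatorname{Res}_{(w)}D\cong S^\rho\boxtimes L(\boldsymbol\mu)$ defines a bijection between the simple modules $D$ of the block and the $(p-1)$-multipartitions $\boldsymbol\mu$ of $w$. The block is Morita equivalent to Turner's double $A$, a non-negatively graded algebra with
$$A_0=\bigoplus_{w_1+\dots+w_{p-1}=w}S(w,w_1)\otimes\dots\otimes S(w,w_{p-1}).$$
Under this equivalence, $P_{\boldsymbol\nu}$ corresponds to the projective module given by the idempotent of weight $\boldsymbol\nu$.

**(R3)** (Chuang–Tan [CT]; see also [JLM].) In the blocks with core $\rho$ and weight at most $w$, identify the character $\chi^\lambda$ with the product of Schur functions $\prod_is_{\lambda^i}(X_i)$. Divided-power induction along $\mathbf g(i,d)$ is then multiplication by $\sum_{a+b=d}h_a(X_{i-1})e_b(X_i)$.

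Every $F_\mu$ is a composition factor of a tensor power of $I$. So every word of $L(\boldsymbol\mu)$ is a shuffle of words of the modules $\beta_iI$. In each prefix of such a word, $0$ occurs at least as often as any other residue. This has the following consequence.

**(∗)** *If a prefix of a shuffle of such words is balanced, then its part in each of the shuffled words is empty or balanced.*

**Lemma 4.1.** *In (R2), $D^\lambda$ corresponds to $\boldsymbol\mu=((\lambda^1)',\dots,(\lambda^{p-1})')$. The corresponding simple $A_0$-module is $\boxtimes_iF_{\mu^i}$.*

*Proof.* By (∗), every balanced prefix of a word of $\beta_iF$ ends in $i$. Every balanced subword of $\mathbf g(i,d)$ also ends in $i$. Hence, in a shuffle producing $\mathbf g^{\boldsymbol\nu}$ in $L(\boldsymbol\mu)$, the segments $\mathbf g(i,\nu^i_s)$ come entirely from $\beta_iF_{\mu^i}$. If $D$ corresponds to $\boldsymbol\mu$, then (R1) gives
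$$\dim\operatorname{Hom}(P_{\boldsymbol\nu},D)=\prod_i\dim(F_{\mu^i})_{\nu^i}.\tag{2}$$
This identifies the $A_0$-module by its weight multiplicities.

By the Rouquier condition, the lexicographic order on the block is obtained by comparing the components $\lambda^{p-1}$ lexicographically, then the components $\lambda^{p-2}$, and so on. By (R3), the largest ordinary constituent of $P_{\boldsymbol\nu}$ is therefore labelled by the partition $\lambda(\boldsymbol\nu)$ with quotient $(\varnothing,(\nu^1)',\dots,(\nu^{p-1})')$. Triangularity of the decomposition matrix gives $\operatorname{Hom}(P_{\boldsymbol\nu},D^{\lambda(\boldsymbol\nu)})\ne0$.

Let $D^{\lambda(\boldsymbol\nu)}$ correspond to $\sigma(\boldsymbol\nu)$. By (2), $\sigma(\boldsymbol\nu)$ dominates $\boldsymbol\nu$ componentwise. A permutation $\sigma$ of a finite poset with $\sigma(x)\ge x$ for all $x$ is the identity. ∎

From now on, put $D=D^\lambda$ and write $\operatorname{Res}_{(w)}D=S^\rho\boxtimes L$.

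**Lemma 4.2.** *If $\operatorname{Res}_{\mathbf j}D\ne0$, then $\operatorname{Res}_{\mathbf j}L\ne0$.*

*Proof.* Removing balanced segments does not change the core. So, as a module for the initial symmetric group, $\operatorname{Res}_{\mathbf j}D$ lies in the block with core $\rho$ and weight $w'=w-|\mathbf j|\geq 0$. If $w'=0$ there is nothing to prove. Otherwise, (R2) for weight $w'$ gives $\operatorname{Res}_{(w',j_1,\dots,j_t)}D\ne0$. ∎

## 5. Proof of Theorem A

### 5.1 The building blocks

For $p^r\le w$, put $C_{i,r}=\beta_iI^{(r)}$, and let $D_{i,r}$ be the corresponding simple module with core $\rho$ and weight $p^r$.

The Mackey filtration [K, §3.5] and (∗) give the following rule. Let $M_1,\dots,M_s$ be modules of the form $L(\boldsymbol\mu)$, each of depth one, and let $p|\mathbf j|$ be their total degree. Then $\operatorname{Res}_{\mathbf j}(M_1\circ\dots\circ M_s)$ has a filtration with one factor for each distribution of the $M_b$ into ordered groups of degrees $pj_1,\dots,pj_t$. The factor is the outer product of the $\circ$-products of the groups.

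**Lemma 5.1.** *The module $C_{i,r}$ has depth one.*

*Proof.* Suppose that $\operatorname{Res}_{(a,b)}C_{i,r}\ne0$ with $a+b=p^r$. Since $C_{i,r}$ is a composition factor of $C_{i,0}^{\circ p^r}$, the rule above shows that a simple submodule of this restriction has the form $\beta_iF\boxtimes\beta_iG$. Frobenius reciprocity and (R1) give a nonzero map $F\otimes G\to I^{(r)}$. This is impossible, because $I^{(r)}$ is additive and $F,G$ have positive degree (Pirashvili's lemma, [FS, Theorem 2.13]). ∎

**Lemma 5.2.** *Put $q=p^{r+1}$ and $R=R_r$.*

1. *Every nonzero point $\alpha$ of a rank variety $\mathcal V_E(D_{i,r})$ has $E[\alpha]$ conjugate to $R$. The variety $\mathcal V_R(D_{i,r})=\mathcal V_R(C_{i,r})$ is a nonempty finite union of lines.*
2. *As a $kS_q$-module, $C_{i,r}$ is the direct sum of a projective module and an indecomposable module $U_{i,r}$ with vertex $R$. The modules $U_{i,r}$ are pairwise non-isomorphic.*

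*Proof.* By Lemmas 4.2 and 5.1, the only nonempty $\mathbf j$ with $\operatorname{Res}_{\mathbf j}D_{i,r}\ne0$ is $(p^r)$. Also, $D_{i,r}$ is not projective, because it is simple and its block has positive defect. Part 1 now follows from Corollary 3.2 and Proposition 3.3.

For part 2 we adapt an argument of Benson [B2]. Let $U$ be a non-projective indecomposable $kS_q$-summand of $C_{i,r}$, and put $N=N_{S_q}(R)=R\rtimes GL(R)$. By part 1, $U{\downarrow_N}$ has an indecomposable summand $U'$ that is not free over $R$.

By Carlson's connectedness theorem, $U'{\downarrow_R}$ is the direct sum of a free module and modules $U'_\ell$ whose varieties are distinct lines $\ell$. Maps between different $U'_\ell$ factor through projective modules. So the projections $e_\ell$ give canonical orthogonal idempotents in the stable endomorphism ring over $R$, and $N$ permutes them.

The nonzero points of $\ell$ are full. Hence the stabilizer of $\ell$ in $GL(R)$ acts faithfully on $\ell$, and so has order prime to $p$. It follows that $\operatorname{Tr}_R^N(e_\ell)$ is stably a nonzero multiple of a nonzero idempotent. It is therefore not nilpotent, so it is a unit of $\operatorname{End}_N(U')$.

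By Higman's criterion and (V3), $U'$ has vertex $R$. By (V4), so does $U$. Applying (V4) to the subgroup $S_{|\rho|}\times S_q$ shows that $S^\rho\boxtimes U$ is the Green correspondent of $D_{i,r}$. Thus $U$ is unique, occurs once, and determines $i$. ∎

### 5.2 A semisimple restriction

Put $m_{i,r}=|\mu^i(r)|$, $m=\sum m_{i,r}$ and $\Sigma=\prod S_{m_{i,r}}$. Define
$$T_i=\bigotimes_r(I^{(r)})^{\otimes m_{i,r}},\qquad T=\beta_1T_1\circ\dots\circ\beta_{p-1}T_{p-1}\cong C_1\circ\dots\circ C_m.$$
Here the list $C_a=C_{i_a,r_a}$ contains $m_{i,r}$ copies of $C_{i,r}$. From now on, $\mathbf j=(p^{r_1},\dots,p^{r_m})$.

**Lemma 5.3.**

1. *$L$ is a quotient of $T$. It is a direct summand of $T$ if every $\mu^i(r)$ is a $p$-core.*
2. *If a word of $T$ is cut into balanced segments, there are at most $m$ segments, and at most $m_0$ of them have length $p$.*
3. *$\operatorname{Res}_{\mathbf j}T$ is a direct sum of rearrangements of $C_1\boxtimes\dots\boxtimes C_m$, and $\operatorname{End}(T)\cong k\Sigma$.*

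*Proof.* Steinberg's tensor product theorem gives $F_{(\lambda^i)'}=\bigotimes_rF_{\mu^i(r)}^{(r)}$. For $p$-restricted $\nu$, the functor $F_\nu$ is a quotient of $I^{\otimes|\nu|}$, and it is a summand if $\nu$ is a $p$-core. This proves part 1.

By (∗) and Lemma 5.1, each balanced segment is a shuffle of entire words of some of the $C_a$. This proves part 2.

By the Mackey rule, the composition factors of $\operatorname{Res}_{\mathbf j}T$ are the rearrangements $C_{\pi1}\boxtimes\dots\boxtimes C_{\pi m}$ that preserve $\mathbf j$. Each isomorphism type occurs $|\Sigma|$ times.

Next, $C_a\circ C_b\cong C_b\circ C_a$. If $i_a=i_b$, this follows from commutativity of the tensor product. If $i_a\ne i_b$, one of the two products is simple by (R1), and they have the same composition factors.

Frobenius reciprocity now shows that each rearrangement occurs in the socle of $\operatorname{Res}_{\mathbf j}T$ with multiplicity $\dim\operatorname{End}(T)$. Place permutations of the $T_i$ embed $k\Sigma$ in $\operatorname{End}(T)$. Hence the socle is the whole module, and this embedding is an isomorphism. ∎

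### 5.3 Parts 1 and 2

Proposition 3.3 and Lemmas 4.2 and 5.3 give $\operatorname{cx}D\le m$.

The surjection $T\to L$ embeds $\boxtimes_aC_a$ in $\operatorname{Res}_{\mathbf j}L$, which is semisimple by Lemma 5.3. So $S^\rho\boxtimes C_1\boxtimes\dots\boxtimes C_m$ is a direct summand of the restriction of $D$. Choose lines $\ell_a\subseteq\mathcal V_{R_{r_a}}(C_a)$. Then
$$\ell_1\times\dots\times\ell_m\subseteq\mathcal V_{Q_\lambda}(L)\subseteq\mathcal V_{Q_\lambda}(D).\tag{3}$$
Thus $\operatorname{cx}D=m$.

If a point of $\mathcal V_{E_w}(D)$ has $t$ nonzero coordinates, then $\operatorname{Res}_{(1^t)}D\ne0$ by Corollary 3.2. Lemmas 4.2 and 5.3 give $t\le m_0$. Conversely, the factors of (3) with $r_a=0$ give a coordinate subspace of dimension $m_0$, and conjugation gives all the others. ∎

### 5.4 Part 3

Write $Q=Q_\lambda$. The linear space in (3) lies in no $\mathbb F_p$-rational hyperplane, so it contains a full point. By (V3), a vertex of $D$ contains $Q$. A defect group moves only $pw$ points, and $Q$ is self-centralizing in $S_{pw}$. So this vertex is abelian exactly when it equals $Q$.

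Let $Y=\prod_aS_{p^{r_a+1}}$ and $U=\boxtimes_aU_{i_a,r_a}$. This is an indecomposable $kY$-module with vertex $Q$.

Suppose that every $\mu^i(r)$ is a $p$-core. Over $S_{pw}$, the module $L$ is a summand of $(\boxtimes_aC_a){\uparrow_Y^{S_{pw}}}$, which is relatively $Q$-projective. By (3), $L$ has an indecomposable $kS_{pw}$-summand with vertex $Q$. Applying (V4) to $S_{|\rho|}\times S_{pw}$ shows that $D$ has vertex $Q$.

Conversely, suppose that $D$ has vertex $Q$. Let $H=Y\rtimes\Sigma\le S_{pw}$, where $\Sigma$ permutes the intervals that carry equal modules $C_a$. The module $U$ extends to $H$. For a $kH$-module $X$, put
$$\mathfrak m(X)=\operatorname{Hom}_Y(U,X)/\{\text{maps that are not split injective}\}.$$
This defines an additive functor to $k\Sigma$-modules. The dimension of $\mathfrak m(X)$ is the multiplicity of $U$ in $X{\downarrow_Y}$, and $\mathfrak m(X)$ is free if $X$ is induced from $Y$.

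By Mackey's formula, $L{\downarrow_H}$ is a summand of a sum of modules induced from subgroups $H\cap{}^gQ$. If such a subgroup lies in $Y$, its contribution to $\mathfrak m$ is free. Otherwise it meets $Y$ in a group of order less than $|Q|$, and its contribution is zero. Hence $\mathfrak m(L)$ is projective.

For $X=T$ or $X=L$, restriction of maps to $U\subseteq T$ gives an isomorphism
$$\operatorname{Hom}_{\mathcal H_{pw}}(T,X)\cong\mathfrak m(X).\tag{4}$$
Indeed, by Corollary 3.2 the complement of $\operatorname{Res}_{\mathbf j}X$ has no summand $U$. By Lemmas 5.2 and 5.3, $\operatorname{Res}_{\mathbf j}X$ is a sum of rearrangements, of which only $\boxtimes_aC_a$ has $U$ as a summand, and it has it once.

By (4), $\Sigma$ acts on $\mathfrak m(T)\cong\operatorname{End}(T)$ by right multiplication, through an anti-homomorphism $\theta:k\Sigma\to\operatorname{End}(T)$. Since $U{\uparrow_Y^H}$ is a summand of $T{\downarrow_H}$, the algebra $k\Sigma$ acts faithfully. So $\theta$ is bijective, by dimension. Naturality of (4) now shows that $\operatorname{Hom}(T,L)$ is a projective $\operatorname{End}(T)$-module.

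This module is also simple. Any nonzero $f:T\to L$ is onto, and $\operatorname{Res}_{\mathbf j}f$ splits, so $\operatorname{Hom}(T,L)=f\operatorname{End}(T)$. Therefore $\operatorname{Hom}(T,L)$ equals its nonzero submodule
$$\boxtimes_{i,r}\operatorname{Hom}(I^{\otimes m_{i,r}},F_{\mu^i(r)}).$$
The factors are the simple modules of symmetric groups with restricted labels $\mu^i(r)$. They are projective only when these labels are $p$-cores. ∎

### 5.5 Part 4

The module $D$ is periodic exactly when $m=1$, that is, when $w=p^r$ and $D=D_{i,r}$. Its vertex is then $R=R_r$. It remains to find its variety. Put $q=p^{r+1}$.

We first show that
$$\Omega^sD\not\cong D\qquad\text{for }0<s\le2p^r-2.\tag{5}$$
Regard $D$ as a graded $A$-module in degree zero. By Lemma 4.1 it is the module $I^{(r)}$ for one Schur algebra summand of $A_0$. The degree-zero part of its minimal graded resolution is its minimal resolution over $A_0$. So $(\Omega_A^sD)_0=\Omega_{A_0}^sD$.

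In the range (5) this module is nonzero, because $\operatorname{Ext}^{2p^r-2}(I^{(r)},I^{(r)})\ne0$ by [FS, §4]. It is not isomorphic to $D$, because Schur algebras have finite global dimension. If $\Omega_A^sD$ were simple, it would equal its nonzero degree-zero part. This proves (5).

By Carlson's connectedness theorem, the cohomological variety of $D$ is a single line. Let $0\ne\alpha\in\mathcal V_R(D)$. Since $\alpha$ is full, its coordinates span an $\mathbb F_p$-space $W\subset k$ of order $q$. Hence
$$\prod_{a\in W}(Z-a)=Z^q+\sum_{t=0}^rd_tZ^{p^t},\qquad d_0\ne0.$$

The natural complex permutation representation restricts to $R$ as the regular representation plus trivial summands. So its Chern class of degree $2(q-p^t)$ takes the value $\pm d_t^p$ at the cohomological point corresponding to $\alpha$. A class of degree $s$ that does not vanish on the line gives $\Omega^sD\cong D$ [B, Vol. II, §5.10].

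If $d_t\ne0$ for some $t\geq 1$, then $\Omega^{2(q-1)}D\cong D\cong\Omega^{2(q-p^t)}D$. This gives $\Omega^{2(p^t-1)}D\cong D$, contrary to (5). So the polynomial is $Z^q+d_0Z$, and $W=c\,\mathbb F_q$ for some $c\in k^\times$.

Finally, $\mathcal V_R(D)$ is stable under scalars and under $GL(R)$, which permutes the ordered bases of $\mathbb F_q$ transitively. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $n=pw$, and let $x_1=0,x_2,\dots,x_n$ be the usual Jucys–Murphy elements. Write $\varepsilon$ for the augmentation and $\operatorname{Tr}$ for the relative trace from $S_{n-1}$ to $S_n$ under conjugation.

### 6.1 An element of trace zero

**Lemma 6.1.** *There is an element $f\in kS_n$ that commutes with $S_{n-1}$ and satisfies $fM=0$, $\operatorname{Tr}f=0$ and $\varepsilon(f)=1$.*

*Proof.* Put $\Pi(u)=\prod_a(u-x_a)$ and $G(u)=u\,\Pi(u+1)\Pi(u-1)/\Pi(u)^2$. Then
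$$\sum_{s\ge0}\operatorname{Tr}(x_n^s)\,u^{-s-1}=u-G(u).\tag{6}$$
On each ordinary irreducible module this is Kerov's formula for the cotransition measure [Ke]. It therefore holds over $\mathbb Z$.

Work in the principal block, whose centre $Z$ is local and Artinian. By Hensel's lemma, $\Pi=\prod_{i\in\mathbb F_p}\Pi_i$ in $Z[u]$, where
$$\Pi_i=u^w-z_iu^{w-1}+\cdots\equiv(u-i)^w\pmod{\operatorname{rad}Z}.$$
Thus $G=u\prod_iK_i$, where $K_i=\Pi_{i+1}(u+1)\Pi_{i-1}(u-1)/\Pi_i(u)^2$. Each $K_i$ is congruent to $1$ modulo $\operatorname{rad}Z$ and is regular away from $u=i$. Expanding at infinity shows that its residue at $i$ is $2z_i-z_{i+1}-z_{i-1}$.

For $i\ne0$, the series $G/K_i$ is a unit of $Z[[u-i]]$ congruent to $u$ modulo $\operatorname{rad}Z$. For large $N$, choose $F\in Z[u]$ with
$$F\equiv0\pmod{u^N},\qquad F\equiv iK_i/G\pmod{(u-i)^N}\quad(i\ne0).$$
Put $f=F(x_n)$. Then $fM=0$. Also $\varepsilon(f)=1$, because $\varepsilon(x_n)=-1$. By (6) and partial fractions,
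$$\operatorname{Tr}f=-\sum_i\operatorname{res}_{u=i}(FG)=-\sum_ii\,(2z_i-z_{i+1}-z_{i-1})=0.\qquad∎$$

### 6.2 The inclusion

Let $E=E_w=\langle g_1,\dots,g_w\rangle$ and suppose that $p_w(\alpha)\ne0$. We show that $\alpha\notin\mathcal V_E(M)$. At most one coordinate of $\alpha$ is zero.

Suppose that exactly one coordinate is zero and that $\alpha\in\mathcal V_E(M)$. Corollary 3.2, applied to $M{\downarrow_{S_{n-1}}}$, gives a word of $M$ whose letters in positions $p,\dots,n-1$ form a balanced word. The whole word is balanced and ends in $0$. So its first $p-1$ letters are nonzero, contradicting $x_1=0$.

Now suppose that all $\alpha_i$ are nonzero. Put $c_i=\alpha_i^{1-p}$, so that $\sum_ic_i\ne0$. After conjugating by the normalizer of $E$, we may assume that $\alpha_i=\alpha_j$ whenever $\alpha_i/\alpha_j\in\mathbb F_p$. Then $K=C_{S_n}(E[\alpha])$ is the semidirect product of $E$ with the group permuting the cycles that have equal $\alpha_i$. In particular, $K$ commutes with $X=\sum_i\alpha_i(g_i-1)$.

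Put $\partial=[X,-]$. Write $kS_n=kK\oplus B$, where $B$ is spanned by the other group elements, and let $\pi$ be the projection onto $kK$. Let $E\times E$ act on $kS_n$ by $(a,b)\cdot g=agb^{-1}$. The operator $\partial$ is a lift of the point $(\alpha,\alpha)$. The diagonal copy of $E[\alpha]$ fixes no basis element of $B$. By (V3), $B$ is free over $k[\partial]/(\partial^p)$.

Take $f$ from Lemma 6.1, and put $f_a=\sigma f\sigma^{-1}$ for any $\sigma$ with $\sigma(n)=a$. Choose a point $a_i$ moved by $g_i$, and put
$$y=\sum_ic_if_{a_i}g_i.$$
Since $f_{a_i}$ commutes with $g_j$ for $j\ne i$, we get
$$\partial^{p-1}y=\sum_i\sum_{s=0}^{p-1}g_i^sf_{a_i}g_i^{-s}=\operatorname{Tr}f=0.$$
Freeness of $B$ gives $y=\pi(y)+[X,b]$ for some $b\in B$.

We claim that $\pi(y)$ is a unit of $kK$. The group $E[\alpha]$ is central in $K$ and transitive on each cycle. So $\pi(f_a)$ depends only on the cycle containing $a$, and $\sum_ic_i\pi(f_{a_i})$ is central in $kK$.

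The group $K$ has the self-centralizing normal $p$-subgroup $E$. Hence $kK$ has only one block, and each $g_i-1$ lies in its radical. Therefore $\pi(y)\in k+\operatorname{rad}kK$. Its augmentation is $\varepsilon(y)=\sum_ic_i\ne0$, which proves the claim.

The element $y$ annihilates $M$. So $b'=-b\,\pi(y)^{-1}$ satisfies $[X,b']=1$ on $M$. It follows that, on $M$,
$$\sum_{s=0}^{p-1}X^s(b')^{p-1}X^{p-1-s}=\partial^{p-1}\big((b')^{p-1}\big)=(p-1)!.$$
By Higman's criterion, $M$ is free over $k[X]/(X^p)$. This proves the inclusion. ∎

### 6.3 The equalities

A partition built from $p\times p$ squares has empty core, and all its removable nodes have residue $0$. So the inclusion applies to its Specht module.

Let $p$ be odd. The variety $\mathcal V_{E_p}(S^{(p^p)})$ has dimension $p-1$ [L, Theorem 3.1], and $p_p$ is irreducible [LW, Lemma 2.2]. This proves part 1.

For $j\equiv-1\pmod p$, the module $D(j)$ is a quotient of $S^{(n-j,1^j)}$ and restricts to $S_{n-1}$ as $S^{(n-j-1,1^j)}$. The removed node has residue $0$, so $\mathcal V_E(D(j))\subseteq V(p_w)$.

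It remains to prove the lower bounds in part 2. Points with all coordinates nonzero are dense both in $k^w$ and in $V(p_w)$. Fix such a point $\alpha$. Let $\mathfrak p$ be the corresponding homogeneous prime of $H^*(E,k)$, and let $h(-)=H^*(E,-)_{\mathfrak p}$ be the homogeneous localization. This functor vanishes on modules whose variety does not contain $\alpha$.

Let $P=k^n=\bigoplus_iP_i$ be the permutation module, decomposed along the cycles. Let $S$ be its augmentation kernel, let $\eta$ be the sum of its basis vectors, and put $\bar P=P/k\eta$. The composite
$$\psi_{j+1}:\Lambda^{j+1}S\to\Lambda^{j+1}P\to\Lambda^{j+1}\bar P$$
has kernel and cokernel isomorphic to $D(j)$. So $\alpha\in\mathcal V_E(D(j))$ whenever $h(\psi_{j+1})$ is not an isomorphism.

For $0<a<p$, the module $\Lambda^aP_i$ is free over $\langle g_i\rangle$, while $\Lambda^pP_i=k\omega_i$ is trivial. Hence $h(\Lambda^aP)=0$ when $p\nmid a$, and $h(\Lambda^{ps}P)$ is free over $h(k)$ on the products of $s$ distinct $\omega_i$.

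The Koszul complex
$$0\to k\omega_i\to\Lambda^{p-1}P_i\to\dots\to P_i\to k\to0$$
represents a nonzero class $t_i\in H^{p-1}(\langle g_i\rangle,k)$, which is a unit in $h(k)$. Up to a nonzero scalar independent of $i$, it is the $\frac{p-1}{2}$-th power of the standard degree-two generator. Therefore $\tau=\sum_it_i^{-2}$ lies in $\mathfrak p\,h(k)$ exactly when $p_w(\alpha)=0$. We need two observations.

**(a)** The element $\sigma_i=t_i\omega_i-t_w\omega_w$ lifts to $h(\Lambda^pS)$. To see this, embed the Koszul complex of $P_i$ in that of $P$. By naturality of the connecting maps, all the $t_i\omega_i$ have the same image in $h(\Lambda^{p-1}S)$. Now use the exact sequence $0\to\Lambda^pS\to\Lambda^pP\to\Lambda^{p-1}S\to0$.

**(b)** The element $\zeta=\sum_it_i^{-1}\omega_i$ maps to zero in $h(\Lambda^p\bar P)$. Indeed, the exact complex $(\Lambda^\bullet P,\eta\wedge-)$ gives a connecting isomorphism $h(\eta\wedge\Lambda^{p-1}P)\to h(k)$. Project this complex onto the corresponding complex for $P_i$, whose class is a fixed nonzero multiple of $t_i$. This shows that the preimage of $1$ maps to a nonzero scalar multiple of $\zeta$ in $h(\Lambda^pP)$.

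Suppose that $j+1=ps$, so that $1\le s<w$, and that $p_w(\alpha)=0$. By (a), the element $\zeta'=\sum_it_i^{-2}\sigma_i=\zeta-\tau t_w\omega_w$ lifts to $h(\Lambda^pS)$. So $\zeta'\wedge\sigma_2\wedge\dots\wedge\sigma_s$ lifts to some $z\in h(\Lambda^{ps}S)$.

The coefficient of $\omega_1\wedge\dots\wedge\omega_s$ in this product is a unit, so $z\notin\mathfrak p\,h(\Lambda^{ps}S)$. By (b), $\psi_{ps}(z)$ is a multiple of $\tau$, so it lies in $\mathfrak p\,h(\Lambda^{ps}\bar P)$. Thus $h(\psi_{ps})$ is not an isomorphism.

Finally, suppose that $p\nmid j+1$, and put $s=\lfloor(j+1)/p\rfloor<w$. Then $h(\psi_{j+1})=0$, because it factors through $h(\Lambda^{j+1}P)=0$. The sequences $0\to\Lambda^aS\to\Lambda^aP\to\Lambda^{a-1}S\to0$ show that $h(\Lambda^{j+1}S)$ is a shift of $h(\Lambda^{ps}S)$. The latter is nonzero, since it contains a lift of $\sigma_1\wedge\dots\wedge\sigma_s$. So again $h(\psi_{j+1})$ is not an isomorphism. This completes the proof of Theorem B. ∎
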